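\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amscd}

\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sK}{\mathsf K}
\newcommand{\sT}{\mathsf T}
\newcommand{\sW}{\mathsf W}
\newcommand{\Pro}{\mathsf{Pro}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\res}{res}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\TExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\GExt}{\Ext_{\cG}}
\newcommand{\SExt}{\Ext_{\cS}}
\newcommand{\EExt}{\Ext_{\cE}}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

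\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[Tate cohomology]{Tate cohomology over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
J\o rgensen defined Tate Ext groups for all modules over a ring,
provided that a certain adjoint functor exists, and showed that they
fit into the long exact sequence of Avramov and Martsinkovsky.

This paper constructs the groups and the sequence over every ring.  It
also proves that there is only one way to do so: the long exact
sequences determine both the Tate groups and the relative Ext groups.

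A priori the groups are classes.  For a given first variable they are
sets if and only if that module has a Gorenstein projective precover.
It follows that J\o rgensen's hypothesis is necessary, as well as
sufficient, for the existence of a set valued theory.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

Tate cohomology began as an invariant of finite groups, and has since
been carried over to wider and wider classes of rings.

Avramov and Martsinkovsky \cite{AM} studied Tate groups $\TExt^i(M,N)$
when $M$ is a finitely generated module of finite Gorenstein dimension
over a noetherian ring, and placed them in a long exact sequence
\begin{equation}
\label{equ:AM}
  0 \to \GExt^1(M,N) \to \Ext^1(M,N) \to \TExt^1(M,N)
    \to \GExt^2(M,N) \to \cdots
\end{equation}
where $\GExt$ is computed from a proper Gorenstein projective
resolution of $M$.  J\o rgensen \cite{Jor}, \cite{Jor2} obtained the
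groups and the sequence for all modules $M$ and $N$, under the following
hypothesis on the ring $A$.

\medskip
\noindent
(J)\; {\em The inclusion of the complete projective resolutions into the
homotopy category of complexes of projective $A$-modules has a right
adjoint.}
\medskip

He verified (J) for rings with suitable dualizing complexes.
Hypothesis (J) amounts to the existence of Gorenstein projective
precovers, and later work has produced these over commutative noetherian
rings of finite Krull dimension \cite{MS}, over right coherent rings
whose flat left modules have bounded projective dimension \cite{EIO},
and over noetherian PI rings (\cite[thm.\ C]{ZD} with
\cite[thm.\ 4.9]{SS}).  Large cardinal axioms give them over all rings
\cite{CS}, \cite{Cox}, but no proof of this in ZFC is known.  The other
versions of \eqref{equ:AM} that we know of, such as those in \cite{HZZZ},
\cite{Iacob}, and \cite{Vel}, also start from Gorenstein projective
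resolutions or from a finiteness condition which provides them.  The
complete cohomology of Vogel and Mislin \cite{Mislin} needs no
hypothesis, but it is a different theory: it detects finite projective
dimension, whereas J\o rgensen's groups vanish on all injective modules.

The present paper removes hypothesis (J).  The following results hold in
ZFC for every ring.

\medskip
\noindent
{\em Existence} (theorem \ref{thm:sequence}).  There are Tate groups
$\TExt^i(M,N)$ for all $M$, $N$, and $i \in \BZ$, with long exact
sequences in both variables.  They fit into a sequence \eqref{equ:AM}
whose relative terms are the Yoneda Ext groups of an exact structure
$\cS$ on the module category.  The Tate groups, the relative groups, and
the sequence agree with those of \cite{AM} and \cite{Jor} whenever the
latter are defined.

\medskip
\noindent
{\em Uniqueness} (theorem \ref{thm:unique}).  Among the exact structures
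which give the classical groups $\GExt$ by means of proper resolutions,
$\cS$ is the only one that fits into such a theory.  The Tate groups in
the sequence are unique too.

\medskip
\noindent
{\em Size} (theorems \ref{thm:precover} and \ref{thm:converse}).  The
groups are defined as classes.  For a given $M$, all the groups
$\TExt^i(M,N)$ are sets if and only if one particular such group is a
set, if and only if $M$ has a Gorenstein projective precover.
Consequently, a set valued theory exists if and only if (J) holds.  This
is a converse to the main theorem of \cite{Jor}.
\medskip

A by-product is that a single module with a Gorenstein projective
precover always has a special one, and that such modules satisfy the
two out of three property (corollary \ref{cor:thick}).

Two questions are not decided here: whether the groups are sets for
every ring, and whether $\cS$ always consists of all proper short exact
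sequences.  Both have positive answers under (J).  By uniqueness,
neither question can be avoided by choosing a different construction.

The Tate groups will be morphism groups in a Verdier quotient, an idea
which goes back to Buchweitz \cite{Buch}.  Here is a synopsis.

Section \ref{sec:setup} fixes notation and lists the results quoted
from the literature.  Section \ref{sec:Tate} defines the Tate groups
(definition \ref{def:Tate}) and compares them with the earlier ones
(proposition \ref{pro:correspondence}).

Section \ref{sec:lemmas} contains lemmas which express Tate classes
through ordinary Ext classes.  Section \ref{sec:precovers} relates the
size of the Tate groups to Gorenstein projective precovers.

Section \ref{sec:sequence} establishes the long exact sequence, and
section \ref{sec:unique} proves uniqueness and the converse to
J\o rgensen's theorem.

\section{Setup}
\label{sec:setup}

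\begin{Setup}
Throughout, $A$ is an arbitrary associative ring with unit.  Modules are
left modules unless the contrary is stated.  Complexes are indexed
cohomologically, and a module is viewed as a complex in degree $0$.

The homotopy category of all complexes of modules is denoted by $\sK$,
its suspension by $\Sigma$, and its morphism groups by $[X,Y]$.  It has
products and coproducts, computed degreewise.  The homotopy category of
complexes of projective modules is $\sK(\Pro A)$.
\end{Setup}

\begin{Definition}
Let $\sE$ be the full subcategory of $\sK$ formed by the complete
projective resolutions, that is, the exact complexes $E$ of projective
modules such that $\Hom_A(E,Q)$ is exact for all projective modules $Q$.
It is closed under $\Sigma^{\pm 1}$, mapping cones, and coproducts.  Set
\[
  \sW = \{\, W \in \sK \mid [E,W] = 0 \text{ for all } E \in \sE \,\}.
\]
This is a thick subcategory of $\sK$ which is closed under products.

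A morphism $s$ in $\sK$ is an {\em $\sE$-equivalence} if its cone is in
$\sW$; equivalently, if $[E,s]$ is bijective for all $E \in \sE$.  An
{\em approximation} of a complex $X$ is an $\sE$-equivalence $T \to X$
with $T \in \sE$.
\end{Definition}

In these terms, (J) says that every complex of projective modules has an
approximation.  The approximations are then the counit morphisms of the
adjunction.

\begin{Definition}
A module is {\em Gorenstein projective} if it is isomorphic to
$\Coker(E^{-1} \to E^0)$ for some $E \in \sE$.  Let $\cG$ be the class
of these modules, and let $\cW$ be the class of modules $W$ with
$\Ext^1(G,W) = 0$ for all $G \in \cG$.

An epimorphism $Y \to M$ is {\em special} if its kernel is in $\cW$.  No
condition is placed on $Y$.

A {\em Gorenstein projective precover} of $M$ is a homomorphism
$G \to M$ with $G \in \cG$ through which each homomorphism from a module
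in $\cG$ to $M$ factors.  A {\em special precover} is a special
epimorphism $G \to M$ with $G \in \cG$.

A short exact sequence is {\em proper} if it remains exact under
$\Hom_A(G,-)$ for all $G \in \cG$.  A {\em proper resolution} of $M$ is
an exact sequence $\cdots \to G^{-1} \to G^0 \to M \to 0$ with
$G^i \in \cG$ which is spliced from proper short exact sequences.  If
$M$ has one, then $\GExt^i(M,N) = \HH^i \Hom_A(G,N)$.
\end{Definition}

\begin{Remark}
\label{rmk:quoted}
Beyond standard homological algebra, the main theorems use the following
three results.
\begin{enumerate}
\item For each complex $X$ there is a morphism $c : rX \to X$ with
$rX \in \sK(\Pro A)$ such that $[P,c]$ is bijective for all
$P \in \sK(\Pro A)$.  Indeed, $\sK(\Pro A)$ is well generated by
\cite[thm.\ 1.1]{Nee08}, so Brown representability
\cite[ch.\ 8]{NeeBook} applies to the functor $[-,X]$.

\item For each complex $X$ there is a quasi-isomorphism $X \to I$ such
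that $[Z,I] = 0$ for all exact complexes $Z$; see \cite{Spa}.

\item If $P \in \sK(\Pro A)$, and if $Z$ is a complex such that
$L \otimes_A Z$ is exact for all finitely presented right modules $L$,
then $[P,Z] = 0$; see \cite{Emm} or \cite{Sto}.
\end{enumerate}
\end{Remark}

\begin{Remark}
Morphism groups in Verdier quotients, and Yoneda Ext groups in exact
categories, need not be sets.  So the word ``group'' will mean a class
with an abelian group structure, with equivalence classes represented by
their members of least rank.  All arguments below use only choices
indexed by sets and recursions of length $\omega$, so they take place in
ZFC.  Statements about all exact structures or all functors are to be
read as schemes.

If $B' \to B \to B''$ is an exact sequence of groups in which $B'$ and
$B''$ are sets, then $B$ is a set.
\end{Remark}

\begin{Lemma}
\label{lem:W}
\leavevmode
\begin{enumerate}
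\item Right-bounded exact complexes and left-bounded complexes of
projective modules belong to $\sW$.

\item A module is in $\sW$ if and only if it is in $\cW$.  The class
$\cW$ contains the projective and the injective modules.  If two terms
of a short exact sequence are in $\cW$, then so is the third.

\item An epimorphism of modules is special if and only if it is an
$\sE$-equivalence.  Special epimorphisms are closed under composition
and pullback.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Consider a chain map from $E \in \sE$ to such a complex $X$.  In the
first case, a null homotopy is built by descending induction, using that
the $E^i$ are projective.  In the second case it is built by ascending
induction, using that the complexes $\Hom_A(E,X^i)$ are exact.

(ii) and (iii) For $E \in \sE$ and a module $N$,
\[
  [E,\Sigma^i N] = \HH^i \Hom_A(E,N)
  = \Ext^1(\Coker(E^{-i} \to E^{-i+1}),N).
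\]
This gives the first claim of (ii), and shows that $\cW$ contains the
projective and the injective modules.  Since $\Hom_A(E,-)$ sends short
exact sequences of modules to short exact sequences of complexes, the
rest of (ii) and the first claim of (iii) follow from the cohomology
long exact sequence.  Finally, $\sE$-equivalences are closed under
composition, and pulling back an epimorphism does not change its kernel.
\end{proof}

\section{Tate $\Ext$ groups}
\label{sec:Tate}

This section defines the Tate groups over $A$ (definition
\ref{def:Tate}), derives their long exact sequences (proposition
\ref{pro:les}), and shows that they extend the groups of \cite{AM} and
\cite{Jor} (proposition \ref{pro:correspondence}).

\begin{Definition}
\label{def:Tate}
Let $\sT = \sK/\sW$ be the Verdier quotient.  For complexes $X$ and $Y$,
and in particular for modules, set
\[
  \TExt^i(X,Y) = \Hom_{\sT}(X,\Sigma^i Y).
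\]
\end{Definition}

\begin{Remark}
\label{rmk:fractions}
Recall the calculus of fractions, \cite[chs.\ 2 and 9]{NeeBook}.  Each
morphism $X \to Y$ of $\sT$ has the form $fs^{-1}$, where
$s : X' \to X$ is an $\sE$-equivalence and $f \in [X',Y]$.  A morphism
$f$ of $\sK$ is zero in $\sT$ if and only if $fs = 0$ in $\sK$ for some
$\sE$-equivalence $s$.  The zero objects of $\sT$ are the complexes in
$\sW$, and
\begin{equation}
\label{equ:E}
  [E,Y] = \Hom_{\sT}(E,Y) \quad \text{for } E \in \sE.
\end{equation}

So $\TExt^i(X,N)$ is the colimit of $\HH^i\Hom_A(X',N)$ over all
$\sE$-equivalences $X' \to X$.  This colimit takes the place of the
adjoint functor in (J).
\end{Remark}

\begin{Proposition}
\label{pro:les}
A short exact sequence of modules in either variable gives a natural
long exact sequence of Tate groups.  There are natural maps
\[
  \rho : \Ext^i(M,N) \to \TExt^i(M,N)
\]
which respect connecting homomorphisms and products.  If $p : Y \to M$
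is a special epimorphism, then
$p^* : \TExt^i(M,N) \to \TExt^i(Y,N)$ is bijective.
\end{Proposition}

\begin{proof}
By lemma \ref{lem:W}(i), the quotient functor induces a triangulated
functor $\sD^-(A) \to \sT$ from the right-bounded derived category.  Its
action on morphisms is $\rho$, and it sends the triangle of a short
exact sequence to a triangle in $\sT$.  The last claim holds by lemma
\ref{lem:W}(iii).
\end{proof}

\begin{Lemma}
\label{lem:products}
\leavevmode
\begin{enumerate}
\item Given a set of $\sE$-equivalences $X_j \to X$, there is an
$\sE$-equivalence $X' \to X$ which factors through each of them.

\item The quotient functor $\sK \to \sT$ preserves products.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Form triangles $X_j \to X \to W_j \to$ and
$X' \to X \to \prod W_j \to$, and use that $\prod W_j$ is in $\sW$.

(ii) By (i), a family of morphisms $X \to Y_j$ in $\sT$ can be written
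$f_js^{-1}$ with a single $s$, so it comes from a morphism
$X \to \prod Y_j$.  If all components $f_js^{-1}$ of a morphism
$fs^{-1} : X \to \prod Y_j$ vanish, then (i) gives a single
$\sE$-equivalence $t$ with $f_jt = 0$ for all $j$.  Hence $ft = 0$.
\end{proof}

\begin{Proposition}
\label{pro:correspondence}
If $T \to M$ is an approximation of a module $M$, then
\[
  \TExt^i(M,N) \cong \HH^i \Hom_A(T,N).
\]
In particular, definition \ref{def:Tate} gives the groups of \cite{Jor}
when {\rm (J)} holds, and the groups of \cite{AM} when $M$ has a complete
resolution in the sense of that paper.
\end{Proposition}

\begin{proof}
The formula follows from \eqref{equ:E}, as $T \to M$ is invertible in
$\sT$.  Let $P \to M$ be a projective resolution.  It is an
$\sE$-equivalence by lemma \ref{lem:W}(i), so an approximation of $P$
gives one of $M$.

The groups of \cite{Jor} are by definition the $\HH^i\Hom_A(T,N)$ where
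$T \to P$ is the counit morphism, and this is an approximation.  In
\cite{AM} one uses a chain map $T \to P$ with $T \in \sE$ which is
bijective in all degrees $\ll 0$.  Its cone is homotopy equivalent to a
left-bounded complex of projective modules, so it too is an
approximation.
\end{proof}

\section{Some lemmas}
\label{sec:lemmas}

The aim of this section is lemma \ref{lem:effacement}, which says that
in positive degrees, Tate cohomology is obtained from ordinary
cohomology by passing to the limit over special epimorphisms.

\begin{Lemma}
\label{lem:exact}
For each complex $X$ there is an $\sE$-equivalence $T \to X$ where $T$
is an exact complex of projective modules.
\end{Lemma}

\begin{proof}
Take $X \to I$ as in remark \ref{rmk:quoted}(ii) and complete it to a
triangle $Z \to X \to I \to$.  Then $Z$ is exact, and $Z \to X$ is an
$\sE$-equivalence since $I \in \sW$.  Let $T = rZ \to Z$ be the morphism
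of remark \ref{rmk:quoted}(i).  It is an $\sE$-equivalence, and taking
$P = \Sigma^i A$ shows that it is a quasi-isomorphism.
\end{proof}

\begin{Lemma}
\label{lem:cokernel}
Let $T$ be an exact complex of projective modules, let
$Y = \Coker(T^{-1} \to T^0)$, and let $q : T \to Y$ be the canonical
chain map.  Then $q$ is an $\sE$-equivalence.  For $i \geq 1$ there is a
canonical identification
\[
  [T,\Sigma^i N] = \Ext^i(Y,N),
\]
and if $f$ corresponds to $\eta$, then $f = \rho(\eta)q$ in $\sT$.
\end{Lemma}

\begin{proof}
The map $q$ is the composite $T \to T^{\leq 0} \to Y$, where
$T^{\leq 0}$ is the brutal truncation.  The first map is degreewise
split surjective with kernel the left-bounded complex $T^{\geq 1}$.  The
second is a projective resolution.  So both are $\sE$-equivalences by
lemma \ref{lem:W}(i).  The remaining claims hold because
$\HH^i\Hom_A(T,N) = \HH^i\Hom_A(T^{\leq 0},N)$ for $i \geq 1$.
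\end{proof}

\begin{Construction}
\label{con:special}
Let $\pi : P \to M$ be a projective resolution, concentrated in degrees
$\leq 0$.  Let $u : T \to P$ be a chain map which is an
$\sE$-equivalence, where $T$ is an exact complex of projective modules.

As in \cite[constr.\ 2.4]{Jor}, add to $T$ the contractible complex with
$P^0$ in degrees $0$ and $1$, and map it to $P$ by the identity in
degree $0$.  This does not change $u$ up to isomorphism in $\sK$, and it
makes $u^0$ surjective.  With $Y$ and $q$ as in lemma
\ref{lem:cokernel}, the map $u$ now induces an epimorphism
\[
  p : Y \to M \quad \text{with} \quad pq = \pi u.
\]
Since $q$, $\pi$, and $u$ are $\sE$-equivalences, so is $p$.  Thus $p$
is special.  If $T$ is in $\sE$, then $p$ is a special precover.
\end{Construction}

\begin{Lemma}
\label{lem:effacement}
Let $M$ and $N$ be modules and let $i \geq 1$.
\begin{enumerate}
\item For each $\tau \in \TExt^i(M,N)$ there are a special epimorphism
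$p : Y \to M$ and a class $\eta \in \Ext^i(Y,N)$ with
$p^*\tau = \rho\eta$.

\item A class $\xi \in \Ext^i(M,N)$ satisfies $\rho\xi = 0$ if and only
if $p^*\xi = 0$ for some special epimorphism $p : Y \to M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\pi : P \to M$ be a projective resolution.  By lemma
\ref{lem:exact}, every $\sE$-equivalence to $P$ can be refined to a map
$u : T \to P$ as in construction \ref{con:special}.

(i) Write $\tau\pi = fu^{-1}$ with such a $u$ and with
$f \in [T,\Sigma^iN]$.  If $\eta$ corresponds to $f$ under lemma
\ref{lem:cokernel}, then
$\tau pq = \tau\pi u = f = \rho(\eta)q$ in $\sT$.  As $q$ is invertible,
$p^*\tau = \rho\eta$.

(ii) If $p^*\xi = 0$, then $\rho\xi = 0$ since $p^*$ is injective on
Tate groups.  Conversely, suppose that $\rho\xi = 0$ and represent $\xi$
by $x \in [P,\Sigma^iN]$.  Then $x$ is zero in $\sT$, so $xu = 0$ in
$\sK$ for some $u$ as above.  Now $u$ induces a map of projective
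resolutions $T^{\leq 0} \to P$ which lifts $p$.  Hence $xu$ corresponds
to $p^*\xi$, and $p^*\xi = 0$.
\end{proof}

A pair $(p,\eta)$ as in part (i) will be said to {\em represent} $\tau$.

\section{Gorenstein projective precovers}
\label{sec:precovers}

This section gives two criteria for a complex to have an approximation
(propositions \ref{pro:precover} and \ref{pro:small}), and uses them to
determine when the Tate groups of a module are sets (theorem
\ref{thm:precover}).

Both criteria concern one object at a time.  The first is a variant of
Neeman's result \cite[prop.\ 1.4]{Nee10}, which constructs an adjoint
when all objects have precovers.  The tower in the proof of the second
follows the pattern used to prove Brown representability for the dual,
see \cite[ch.\ 8]{NeeBook} and \cite{Modoi}.

\begin{Remark}
\label{rmk:h}
Let $L$ run through a set of representatives of the finitely presented
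right modules, and let $i$ run through $\BZ$.  Consider the family of
abelian groups
\[
  h(X) = \big( \HH^i(L \otimes_A X) \big)_{L,i}.
\]
Kernels, images, limits, and duals of such families are taken
componentwise.  The functor $h$ is homological on $\sK$ and preserves
coproducts.  It also preserves products, since the modules $L$ are
finitely presented.

If $h(f)$ is bijective, then $[P,f]$ is bijective for all
$P \in \sK(\Pro A)$, by remark \ref{rmk:quoted}(iii) applied to the cone
of $f$.  If moreover $f$ is a morphism of $\sK(\Pro A)$, it follows that
$f$ is an isomorphism.
\end{Remark}

\begin{Proposition}
\label{pro:precover}
Let $e : E \to X$ be a morphism in $\sK$ with $E \in \sE$, such that
$[E',e]$ is surjective for all $E' \in \sE$.  Then $X$ has an
approximation.
\end{Proposition}

\begin{proof}
Let $U \subseteq h(E)$ be the sum of the images of the $h(f)$, where $f$
runs through all morphisms $E' \to E$ with $E' \in \sE$ and $ef = 0$.
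Since $h(E)$ is a family of sets and $\sE$ has coproducts, there is one
such $f$ with $\Image h(f) = U$.

The morphism $e$ factors through the cone of $f$.  This cone is in
$\sE$, so its morphism to $X$ factors through $e$.  We obtain
$u : E \to E$ with $eu = e$ and $uf = 0$.  Thus $h(u)$ annihilates $U$,
while $\Image h(1-u) \subseteq U$ because $e(1-u) = 0$.  So $h(u)$ is
idempotent with kernel $U$.

Let $T \in \sE$ be the homotopy colimit of
$E \xrightarrow{u} E \xrightarrow{u} \cdots$, and let $k : E \to T$ be
the first structure morphism.  Then $h(k)$ is surjective with kernel
$U$.  As $eu = e$, there is $t : T \to X$ with $tk = e$.  In particular
$[E',t]$ is surjective for all $E' \in \sE$.

We first show
\begin{equation}
\label{equ:claim}
  E' \in \sE, \; g \in [E',T], \; tg = 0
  \quad \Longrightarrow \quad h(g) = 0.
\end{equation}
Choose $v : T \to E$ with $ev = t$.  Then $e(1-vk) = 0$, so $h(1-vk)$
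has image in $U$, and hence $h(k) = h(kvk)$.  Since $h(k)$ is
surjective, $h(kv) = 1$.  Also $evg = 0$, so $h(vg)$ has image in $U$.
Therefore $h(g) = h(k)h(vg) = 0$.

Now let $g$ be as in \eqref{equ:claim}.  Factoring $t$ through the cone
of $g$, and lifting through $t$, gives $w : T \to T$ with $tw = t$ and
$wg = 0$.  Applying \eqref{equ:claim} to $1-w$ shows $h(w) = 1$.  So $w$
is an isomorphism by remark \ref{rmk:h}, and $g = 0$.  Thus $[E',t]$ is
also injective, and $t$ is an approximation.
\end{proof}

\begin{Definition}
Write $(-)^+ = \Hom_{\BZ}(-,\BQ/\BZ)$.  By adjointness,
$\HH^i(L \otimes_A X)^+ = [X,\Sigma^{-i}L^+]$.  So the quotient functor
gives a natural map
\[
  \lambda_X : h(X)^+ \to D(X),
  \quad \text{where} \quad
  D(X) = \big( \TExt^{-i}(X,L^+) \big)_{L,i}.
\]
Call $X$ {\em reduced} if $\lambda_X$ is bijective.
\end{Definition}

The functor $D$ inverts $\sE$-equivalences, and $(-)^+$ reflects
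isomorphisms.  Hence if $s$ is an $\sE$-equivalence between reduced
complexes, then $h(s)$ is bijective.

\begin{Lemma}
\label{lem:reduced}
If $D(X)$ is a family of sets, then there is an $\sE$-equivalence
$X' \to X$ with $X'$ reduced.
\end{Lemma}

\begin{proof}
By remark \ref{rmk:fractions} and lemma \ref{lem:products}(i), there is
an $\sE$-equivalence $X_0 \to X$ such that $\lambda_{X_0}$ is
surjective.  For the same reasons, there are $\sE$-equivalences
$s_n : X_{n+1} \to X_n$ for $n \geq 0$ such that $h(s_n)^+$ annihilates
$\Ker \lambda_{X_n}$.

Identify each $D(X_n)$ with $D(X)$, so that
$\lambda_{X_n} = \lambda_{X_{n+1}} h(s_n)^+$.  Then each $\lambda_{X_n}$
is surjective, and $\Ker \lambda_{X_n} = \Ker h(s_n)^+$.  Put
$J_n = \Image h(s_n) \subseteq h(X_n)$.  The restriction
$h(X_n)^+ \to J_n^+$ is surjective with kernel $\Ker h(s_n)^+$.  So
$\lambda_{X_n}$ induces an isomorphism $J_n^+ \cong D(X)$.  These
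isomorphisms are compatible with the maps $J_{n+1} \to J_n$ induced by
the $h(s_n)$, and so these maps are bijective.  The transition maps of
the tower $h(X_n)/J_n$ are zero.  Consequently
\[
  \lim h(X_n) \cong J_0, \qquad {\lim}^1\, h(X_n) = 0.
\]

Let $X'$ be the homotopy limit of the $X_n$.  The Milnor sequences for
the functors $[E,-]$ with $E \in \sE$ show that $X' \to X_0$ is an
$\sE$-equivalence.  The Milnor sequence for $h$ shows that it maps
$h(X')$ isomorphically onto $J_0$.  So $\lambda_{X'}$ is identified with
the isomorphism $J_0^+ \cong D(X)$.
\end{proof}

\begin{Proposition}
\label{pro:small}
If $D(X)$ is a family of sets, then $X$ has an approximation.
\end{Proposition}

\begin{proof}
Take $X' \to X$ as in lemma \ref{lem:reduced}, and let
$c : T = rX' \to X'$ be the morphism of remark \ref{rmk:quoted}(i).  It
is an $\sE$-equivalence, so it is enough to prove $T \in \sE$.

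Let $f : T \to W$ be a morphism with $W \in \sW$, and form a triangle
\[
  F \xrightarrow{a} T \xrightarrow{f} W \to.
\]
Then $a$ is an $\sE$-equivalence, so $D(F) \cong D(X)$.  Lemma
\ref{lem:reduced} gives an $\sE$-equivalence $b : F' \to F$ with $F'$
reduced.  Now $cab : F' \to X'$ is an $\sE$-equivalence between reduced
complexes, so $h(cab)$ is bijective.  By remark \ref{rmk:h} there is
$g : T \to F'$ with $cabg = c$.  Since $[T,c]$ is injective,
$abg = 1_T$.  Hence $f = fabg = 0$.

So $[T,W] = 0$ for all $W \in \sW$.  Taking $W$ to be a suspension of an
injective module shows that $T$ is exact.  Taking it to be a suspension
of a projective module $Q$ shows that $\Hom_A(T,Q)$ is exact.
\end{proof}

\begin{Construction}
\label{con:test}
Projective and injective modules are zero in $\sT$.  So in $\sT$, a
cosyzygy of a module $N$ is isomorphic to $\Sigma N$, and a syzygy is
isomorphic to $\Sigma^{-1}N$.  For each pair $(L,i)$ we can therefore
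choose a module $C_{L,i}$ with $\Sigma C_{L,i} \cong \Sigma^i L^+$ in
$\sT$.  Set
\[
  C = \prod_{L,i} C_{L,i}.
\]
Each $\TExt^i(M,L^+)$ is a direct summand of $\TExt^1(M,C)$.
\end{Construction}

\begin{Theorem}
\label{thm:precover}
The following are equivalent for a module $M$.
\begin{enumerate}
\item $M$ has a Gorenstein projective precover.
\item $M$ has a special precover.
\item $M$ has a proper resolution.
\item $M$ has an approximation.
\item $\TExt^i(M,N)$ is a set for all $i \in \BZ$ and all modules $N$.
\item $\TExt^1(M,C)$ is a set.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) $\Rightarrow$ (iv).  Let $G \to M$ be a precover, with
$G = \Coker(E^{-1} \to E^0)$ and $E \in \sE$.  A chain map $E' \to M$
with $E' \in \sE$ factors through the Gorenstein projective module
$\Coker(E'^{-1} \to E'^0)$, hence through $G$.  It then factors in $\sK$
through $E \to G$, which is an $\sE$-equivalence by lemma
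\ref{lem:cokernel}.  So proposition \ref{pro:precover} applies to
$E \to M$.

(iv) $\Rightarrow$ (ii).  Lift the approximation to a projective
resolution of $M$ and use construction \ref{con:special}.

(ii) $\Rightarrow$ (iii).  Splice the special precover with a projective
resolution of its kernel.  All syzygies are in $\cW$ by lemma
\ref{lem:W}(ii), so the result is a proper resolution.

(iii) $\Rightarrow$ (i) and (v) $\Rightarrow$ (vi) are clear, and
(iv) $\Rightarrow$ (v) holds by proposition \ref{pro:correspondence}.
Finally, (vi) $\Rightarrow$ (iv) holds by construction \ref{con:test}
and proposition \ref{pro:small}.
\end{proof}

\begin{Corollary}
\label{cor:thick}
If two terms of a short exact sequence have Gorenstein projective
precovers, then so does the third.
\end{Corollary}

\begin{proof}
Use condition (v) and proposition \ref{pro:les}.
\end{proof}

\section{Comparing absolute, relative, and Tate cohomology}
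\label{sec:sequence}

This section defines the relative Ext groups without using resolutions,
and proves that the sequence \eqref{equ:AM} exists over every ring
(theorem \ref{thm:sequence}).

\begin{Remark}
An {\em exact structure} will mean a class $\cE$ of short exact
sequences which makes the module category an exact category in Quillen's
sense; see \cite{Buh}.  It has Yoneda groups $\EExt^i(M,N)$, with long
exact sequences in both variables for the sequences in $\cE$; see
\cite[ch.\ XII]{ML}.  There are natural maps
\[
  \iota : \EExt^i(M,N) \to \Ext^i(M,N)
\]
which respect Yoneda products.  For $i = 0$ this is the identity of
$\Hom_A(M,N)$, and for $i = 1$ it is the inclusion of a subgroup.
\end{Remark}

\begin{Definition}
An exact structure $\cE$ is {\em Gorenstein} if all its sequences are
proper, and every proper resolution is spliced from sequences in $\cE$.
\end{Definition}

In this case the modules in $\cG$ are projective relative to $\cE$, and
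a proper resolution is a projective resolution relative to $\cE$.  So
\begin{equation}
\label{equ:classical}
  \EExt^i(M,N) = \GExt^i(M,N)
  \quad \text{if $M$ has a proper resolution}.
\end{equation}
The class $\cP$ of all proper sequences is the largest Gorenstein exact
structure.  The next definition gives the smallest.

\begin{Definition}
A short exact sequence $0 \to N \to X \to M \to 0$ with class
$\xi \in \Ext^1(M,N)$ is {\em strongly proper} if some special
epimorphism $Y \to M$ factors through $X \to M$.  By lemma
\ref{lem:effacement}(ii), this is equivalent to $\rho\xi = 0$.  Let
$\cS$ be the class of strongly proper sequences.
\end{Definition}

\begin{Lemma}
\label{lem:S}
The class $\cS$ is a Gorenstein exact structure.
\end{Lemma}

\begin{proof}
The sequence gives a triangle in $\sT$ with third morphism $\rho\xi$.
So it is in $\cS$ if and only if $X \to M$ is a split epimorphism in
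$\sT$, if and only if $N \to X$ is a split monomorphism in $\sT$.  Hence
$\cS$ contains the split sequences, and its epimorphisms and its
monomorphisms are closed under composition.  It is closed under
isomorphisms, pullbacks, and pushouts because $\rho$ is natural.  So
$\cS$ is an exact structure.

Homomorphisms from modules in $\cG$ lift through special epimorphisms,
so $\cS \subseteq \cP$.

Finally, let $0 \to N \to G \to M \to 0$ be one of the short exact
sequences in a proper resolution.  Then $G \to M$ is a precover, so $M$
has a special precover by theorem \ref{thm:precover}.  The latter
factors through $G \to M$, so the sequence is in $\cS$.
\end{proof}

\begin{Lemma}
\label{lem:Gorenstein}
Let $\cE$ be a Gorenstein exact structure.
\begin{enumerate}
\item If $M$ or $N$ is in $\cW$, then
$\iota : \EExt^i(M,N) \to \Ext^i(M,N)$ is bijective for all $i \geq 0$.
\item $\cS \subseteq \cE$.
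\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If $M \in \cW$, then a projective resolution of $M$ has its syzygies
in $\cW$, so it is a proper resolution.  It therefore computes both
groups.  In particular, each short exact sequence whose last term is in
$\cW$ belongs to $\cE$.

If $N \in \cW$, then its cosyzygies are in $\cW$.  So an injective
resolution of $N$ is spliced from sequences in $\cE$, and it computes
both groups.

(ii) If $p^*\xi = 0$ for a special epimorphism $p : Y \to M$, then $\xi$
is a pushout of $0 \to \Ker p \to Y \to M \to 0$.  This sequence is in
$\cE$ by (i).
\end{proof}

\begin{Lemma}
\label{lem:relative}
Let $\zeta \in \SExt^i(M,N)$ with $i \geq 1$.  Then $p^*\zeta = 0$ for
some special epimorphism $p : Y \to M$.
\end{Lemma}

\begin{proof}
Write $\zeta$ as a Yoneda product $\zeta' \cdot \xi$ with
$\xi \in \SExt^1(M,N')$, and choose $p$ with $p^*\xi = 0$.
\end{proof}

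\begin{Construction}
\label{con:boundary}
Let $p$ be a special epimorphism.  The sequence
\[
  0 \to W \xrightarrow{j} Y \xrightarrow{p} M \to 0
\]
has a class $\varepsilon_p \in \SExt^1(M,W)$.  By lemma
\ref{lem:Gorenstein}(i) we may identify $\SExt^i(W,N)$ with
$\Ext^i(W,N)$.  So there is a commutative diagram with exact rows
\begin{equation}
\label{equ:ladder}
\minCDarrowwidth18pt
\begin{CD}
  \SExt^i(Y,N) @>{j^*}>> \Ext^i(W,N) @>{\cdot\,\varepsilon_p}>>
  \SExt^{i+1}(M,N) @>{p^*}>> \SExt^{i+1}(Y,N) \\
  @V{\iota}VV @| @V{\iota}VV @V{\iota}VV \\
  \Ext^i(Y,N) @>{j^*}>> \Ext^i(W,N) @>{\cdot\,\iota\varepsilon_p}>>
  \Ext^{i+1}(M,N) @>{p^*}>> \Ext^{i+1}(Y,N).
\end{CD}
\end{equation}
If $i \geq 1$ and $\tau \in \TExt^i(M,N)$ is represented by $(p,\eta)$,
set
\[
  \partial\tau = (j^*\eta) \cdot \varepsilon_p \in \SExt^{i+1}(M,N).
\]

This is independent of the representative.  To see it, let
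$q : Y' \to Y$ be special.  Then $(pq,q^*\eta)$ also represents $\tau$.
The map $q$ restricts to $q_0 : \Ker(pq) \to W$, and
$(q_0)_*\varepsilon_{pq} = \varepsilon_p$.  Hence
\[
  (q_0^*j^*\eta) \cdot \varepsilon_{pq} = (j^*\eta) \cdot \varepsilon_p,
\]
so this refinement does not change $\partial\tau$.  By forming a fibre
product over $M$, any two representatives can be refined to $(p,\eta)$
and $(p,\eta')$ with the same $p$.  Then $\rho(\eta - \eta') = 0$, so a
further refinement makes $\eta = \eta'$ by lemma
\ref{lem:effacement}(ii).

Two classes can be represented with the same $p$, so $\partial$ is
additive.  It is clearly natural in $N$.  For $f : M' \to M$, the
pullback of $(p,\eta)$ along $f$ represents $f^*\tau$, has the same
kernel $W$, and has class $f^*\varepsilon_p$.  So $\partial$ is natural
in $M$.
\end{Construction}

\begin{Theorem}
\label{thm:sequence}
Let $A$ be any ring and let $M$ and $N$ be any modules.  There is a long
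exact sequence
\begin{align*}
  0 &\to \SExt^1(M,N) \xrightarrow{\iota} \Ext^1(M,N)
     \xrightarrow{\rho} \TExt^1(M,N) \xrightarrow{\partial} \cdots \\
    &\to \SExt^i(M,N) \xrightarrow{\iota} \Ext^i(M,N)
     \xrightarrow{\rho} \TExt^i(M,N) \xrightarrow{\partial} \cdots,
\end{align*}
natural in $M$ and $N$.  If $M$ has a Gorenstein projective precover,
then $\SExt^i(M,N) = \GExt^i(M,N)$.
\end{Theorem}

\begin{proof}
The last claim follows from theorem \ref{thm:precover}, lemma
\ref{lem:S}, and \eqref{equ:classical}.  The first map of the sequence
is an inclusion.  Let $i \geq 1$.

\medskip
\noindent
{\em Exactness at $\Ext^i(M,N)$.}  Lemmas \ref{lem:relative} and
\ref{lem:effacement}(ii) give $\rho\iota = 0$.  If $\rho\xi = 0$, then
$p^*\xi = 0$ for a special $p$.  By \eqref{equ:ladder} in degree $i-1$,
there is $\omega \in \Ext^{i-1}(W,N)$ with
$\xi = \omega \cdot \iota\varepsilon_p
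= \iota(\omega \cdot \varepsilon_p)$.

\medskip
\noindent
{\em Exactness at $\TExt^i(M,N)$.}  The class $\rho\xi$ is represented
by $(1_M,\xi)$, so $\partial\rho = 0$.  Suppose that $(p,\eta)$
represents $\tau$ and that $\partial\tau = 0$.  By the top row of
\eqref{equ:ladder} there is $\zeta \in \SExt^i(Y,N)$ with
$j^*(\eta - \iota\zeta) = 0$.  So $\eta - \iota\zeta = p^*\xi$ for some
$\xi \in \Ext^i(M,N)$.  Then
\[
  p^*\tau = \rho\eta = \rho(\eta - \iota\zeta) = p^*\rho\xi,
\]
and $\tau = \rho\xi$ since $p^*$ is bijective on Tate groups.

\medskip
\noindent
{\em Exactness at $\SExt^{i+1}(M,N)$.}  The bottom row of
\eqref{equ:ladder} gives $\iota\partial = 0$.  Suppose that
$\iota\zeta = 0$.  By lemma \ref{lem:relative} and the top row,
$\zeta = \omega \cdot \varepsilon_p$ for a special $p$ and some
$\omega \in \Ext^i(W,N)$.  By the bottom row, $\omega = j^*\eta$ for some
$\eta \in \Ext^i(Y,N)$.  So $\zeta = \partial\tau$ with
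$\tau = (p^*)^{-1}\rho\eta$.
\end{proof}

\begin{Remark}
Suppose that $M$ has a special precover $G \to M$ with kernel $W$.  Then
$\SExt^i(G,N) = 0$ for $i \geq 1$, so in these degrees
\[
  \TExt^i(M,N) \cong \Ext^i(G,N), \qquad
  \SExt^{i+1}(M,N) \cong \Ext^i(W,N).
\]
The sequence of the theorem becomes the ordinary long exact sequence of
$0 \to W \to G \to M \to 0$.  Up to signs, this is the sequence of
\cite[thm.\ 5.3]{Jor}, which is obtained from projective resolutions of
these three modules.
\end{Remark}

\begin{Remark}
The groups $\SExt$ measure Gorenstein projective dimension over every
ring: $M$ has Gorenstein projective dimension at most $n$ if and only if
$\SExt^{n+1}(M,-) = 0$.  Indeed, such a module has a proper resolution
of length at most $n$ by \cite[thm.\ 2.10]{Holm}.  Conversely, vanishing
and lemma \ref{lem:Gorenstein}(i) give $\Ext^1(\Omega^n M,W) = 0$ for
all $W \in \cW$, where $\Omega^nM$ is an $n$'th syzygy.  Then
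$\Omega^n M \in \cG$, because $(\cG,\cW)$ is a cotorsion pair by
\cite[sec.\ 3]{CS}.
\end{Remark}

\section{Uniqueness and a converse}
\label{sec:unique}

This section proves that the long exact sequences characterize the
theory constructed above (theorem \ref{thm:unique}), and deduces that
(J) is equivalent to the existence of a set valued theory (theorem
\ref{thm:converse}).

\begin{Definition}
A {\em Tate theory} over $A$ consists of a Gorenstein exact structure
$\cE$, additive bifunctors $H^i(M,N)$ for $i \geq 1$, and natural maps
\[
  \rho_H : \Ext^i(M,N) \to H^i(M,N), \qquad
  \partial_H : H^i(M,N) \to \EExt^{i+1}(M,N),
\]
subject to two conditions.

\medskip
\noindent
(T1)\; Each short exact sequence in either variable gives a natural long
exact sequence of the $H^i$ with $i \geq 1$.  The maps $\rho_H$ commute
with the connecting homomorphisms $\delta$ in the second variable.

\medskip
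\noindent
(T2)\; The sequence of theorem \ref{thm:sequence} is exact with $\EExt$,
$H$, $\rho_H$, $\partial_H$ in place of $\SExt$, $\TExt$, $\rho$,
$\partial$.
\end{Definition}

By proposition \ref{pro:les}, lemma \ref{lem:S}, and theorem
\ref{thm:sequence}, the pair $(\cS,\TExt)$ is a Tate theory over every
ring.  Under (J), the results of \cite[prop.\ 2.3 and thm.\ 5.3]{Jor}
provide a set valued Tate theory with $\cE = \cP$.

\begin{Lemma}
\label{lem:phantom}
Call a morphism $g$ of $\sT$ a {\em phantom} if $\Hom_{\sT}(E,g) = 0$
for all $E \in \sE$.
\begin{enumerate}
\item If $\xi \in \Ext^1(M,N)$ is the class of a proper sequence, then
$\rho\xi : M \to \Sigma N$ is a phantom.

\item Let $x_n : X \to Y_n$ and $g_n : Y_{n+1} \to Y_n$ be morphisms in
$\sT$ for $n \geq 0$.  If each $g_n$ is a phantom and
$x_n = g_nx_{n+1}$, then each $x_n$ is zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
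(i) By \eqref{equ:E}, a morphism $E \to M$ in $\sT$ comes from a chain
map.  So it factors through a homomorphism $f : G \to M$ with
$G \in \cG$, and $f^*\xi = 0$.

(ii) The product $Y = \prod Y_n$ exists in $\sT$ by lemma
\ref{lem:products}(ii).  Let $\sigma : Y \to Y$ have $n$'th component
$Y \to Y_{n+1} \xrightarrow{g_n} Y_n$.  Then $\sigma$ is a phantom, so
$\Hom_{\sT}(E,1-\sigma)$ is the identity for all $E \in \sE$.  By
\eqref{equ:E}, the cone of $1-\sigma$ lies in $\sW$.  Thus $1-\sigma$ is
invertible in $\sT$.  But the morphism $x = (x_n) : X \to Y$ satisfies
$(1-\sigma)x = 0$.
\end{proof}

\begin{Theorem}
\label{thm:unique}
Let $A$ be any ring and let $(\cE,H)$ be a Tate theory over $A$.  Then
$\cE = \cS$, and for $i \geq 1$ there are unique natural isomorphisms
\[
  \varphi : \TExt^i(M,N) \to H^i(M,N)
  \quad \text{with} \quad \varphi\rho = \rho_H.
\]
\end{Theorem}

\begin{proof}
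{\em The exact structure.}  Lemma \ref{lem:Gorenstein}(ii) gives
$\cS \subseteq \cE$.  For the reverse inclusion, let
$\xi \in \EExt^1(M,N)$.  Choose an exact sequence
\begin{equation}
\label{equ:syzygy}
  0 \to \Omega N \to Q \to N \to 0
\end{equation}
with $Q$ projective, and let $\theta \in \Ext^1(N,\Omega N)$ be its
class.  By (T2) we have $\rho_H\xi = 0$, so $\rho_H\delta\xi = 0$ by
(T1).  By (T2) again, $\delta\xi = \pm\theta \cdot \xi$ comes from
$\EExt^2(M,\Omega N)$.  Hence
\[
  \theta \cdot \xi = \xi'' \cdot \xi'
  \quad \text{in } \Ext^2(M,\Omega N)
\]
for some module $N'$ and classes $\xi' \in \EExt^1(M,N')$ and
$\xi'' \in \EExt^1(N',\Omega N)$.

The morphism $\rho\theta$ is invertible in $\sT$ since $Q \in \cW$.  The
morphism $\rho\xi''$ is a phantom by lemma \ref{lem:phantom}(i).  So
\[
  g = \Sigma\big((\rho\theta)^{-1} \circ \rho\xi''\big)
  : \Sigma N' \to \Sigma N
\]
is a phantom, and $\rho\xi = g \circ \rho\xi'$.

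The same argument applies to $\xi'$.  Iterating it gives classes
$\xi_n \in \EExt^1(M,N_n)$ with $\xi_0 = \xi$, and phantoms $g_n$ with
$\rho\xi_n = g_n \circ \rho\xi_{n+1}$.  Lemma \ref{lem:phantom}(ii) shows
$\rho\xi = 0$.  So $\xi$ is strongly proper, and $\cE = \cS$.  In
particular,
\begin{equation}
\label{equ:kernels}
  \Ker \rho_H = \Image \iota = \Ker \rho.
\end{equation}

\medskip
\noindent
{\em Special epimorphisms.}  By (T2) and lemma \ref{lem:Gorenstein}(i),
$H^i(M,N) = 0$ if $M$ or $N$ is in $\cW$.  Let $p : Y \to M$ be special.
The long exact sequence in the first variable shows that
$p^* : H^i(M,N) \to H^i(Y,N)$ is bijective for $i \geq 2$.  The same
then holds for $i = 1$, because \eqref{equ:syzygy} gives a natural
isomorphism $H^1(-,N) \cong H^2(-,\Omega N)$.

\medskip
\noindent
{\em The isomorphism.}  If $(p,\eta)$ represents
$\tau \in \TExt^i(M,N)$, then naturality and the equation
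$\varphi\rho = \rho_H$ force
\[
  \varphi(\tau) = (p^*)^{-1}\rho_H\eta.
\]
This proves uniqueness.  Conversely, the right hand side is unchanged
when $(p,\eta)$ is refined by a special epimorphism.  As in construction
\ref{con:boundary}, it follows that the formula defines an additive
natural map $\varphi$, and $\varphi\rho = \rho_H$.  It is injective by
\eqref{equ:kernels}.

Finally, let $y \in H^i(M,N)$.  Since $\cE = \cS$, lemma
\ref{lem:relative} gives a special $p : Y \to M$ with
$\partial_H p^*y = p^*\partial_H y = 0$.  By (T2), $p^*y = \rho_H\eta$
for some $\eta \in \Ext^i(Y,N)$.  So
$y = \varphi((p^*)^{-1}\rho\eta)$, and $\varphi$ is surjective.
\end{proof}

\begin{Theorem}
\label{thm:converse}
The following are equivalent for a ring $A$.
\begin{enumerate}
\item Hypothesis {\rm (J)} holds.
\item Every module has a Gorenstein projective precover.
\item There is a Tate theory $(\cE,H)$ in which all groups are sets.
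\item There is a Tate theory $(\cE,H)$ in which all the groups
$\EExt^2(M,N)$ are sets.
\item There is a Tate theory $(\cE,H)$ in which all the groups
$H^1(M,N)$ are sets.
\end{enumerate}
If these conditions hold, then $\cS = \cP$.
\end{Theorem}

\begin{proof}
(i) $\Rightarrow$ (ii).  An approximation of a projective resolution of
$M$ is an approximation of $M$, so theorem \ref{thm:precover} applies.

(ii) $\Rightarrow$ (i).  Let $P$ be a complex of projective modules.  By
lemmas \ref{lem:exact} and \ref{lem:cokernel} there are
$\sE$-equivalences $P \leftarrow T \to Y$ where $Y$ is a module.  By
theorem \ref{thm:precover} there is an approximation $E \to Y$.  It
lifts to an $\sE$-equivalence $E \to T$, and the composite $E \to P$ is
an approximation.

(ii) $\Rightarrow$ (iii).  Take $(\cS,\TExt)$ and use theorem
\ref{thm:precover} and \eqref{equ:classical}.

(iii) $\Rightarrow$ (iv) is clear, and (iv) $\Rightarrow$ (v) follows
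from the exact sequence $\Ext^1(M,N) \to H^1(M,N) \to \EExt^2(M,N)$.

(v) $\Rightarrow$ (ii).  By theorem \ref{thm:unique}, the group
$\TExt^1(M,C) \cong H^1(M,C)$ is a set for each $M$.  Apply theorem
\ref{thm:precover}.

Finally, under (ii) each module $M$ has a special precover.  It factors
through the epimorphism of any proper sequence ending in $M$, so
$\cP \subseteq \cS$.
\end{proof}

\end{document}
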